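\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\far}{\mathrm{far}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}

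\begin{document}

\title{The integral Chow ring of $\mathcal{H}_{g,n}$ for $n\leq 2g+6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\geq 2$ and $3\leq n\leq 2g+6$, we give a presentation of the integral Chow ring of the stack $\mathcal{H}_{g,n}$ of smooth $n$-pointed hyperelliptic curves. This settles the two questions that Landi left open for $n\leq 2g+3$, and it includes $\mathcal{M}_{2,n}$ for $n\leq 10$. For all larger $n$, the same presentation describes the subring generated by divisor classes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The stacks $\cH_g$ of smooth hyperelliptic curves are among the few moduli stacks of curves whose integral Chow rings are known in every genus \cite{Vis,EF,DL}. Once marked points are added, the picture is incomplete. Canning and Larson computed the rational Chow ring of $\cH_{g,n}$ for $n\leq 2g+6$ \cite{CL}. It vanishes in degrees at least $2$, so in these degrees all of the information is torsion. With integer coefficients, the Picard group is known for all $n$ \cite{Lan1}, and the Chow ring is known for $n=1$ \cite{Per,Lan2}, for $n=2$ \cite{Lan2}, and on the locus where every marking is a Weierstrass point \cite{EH}.

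For $3\leq n\leq 2g+3$, Landi proved that $\CH(\cH_{g,n})$ is generated by divisors and found many relations \cite{Lan2}. Two questions stood between these results and a presentation \cite[Remark 0.6]{Lan2}. Let $w_i$ be the class of the divisor where the $i$-th marking is a Weierstrass point, and let $z_{ij}$ be the class of the divisor where the hyperelliptic involution exchanges the $i$-th and $j$-th markings. What is the additive order of $z_{12}^2$? And for $n=2g+3$, where $\cH_{g,n}$ becomes a scheme, what is the first power of $w_1$ that vanishes? The goal of this paper is to answer both questions, for all $n\geq 3$, and to compute the integral Chow ring in the whole range treated rationally in \cite{CL}.

Set $\theta_i:=w_i-\psi_i$, and abbreviate $w:=w_1$, $\theta:=\theta_1$, and $z_j:=z_{1j}$. For distinct $j,l\geq 2$, the remaining classes are given by
\begin{equation}\label{linear}
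z_{jl}=z_j+z_l-\theta,\qquad \theta_j=2z_j-\theta,\qquad w_j=w+(g+1)(z_j-\theta).
\end{equation}
Let $R(\cH_{g,n})\subseteq \CH(\cH_{g,n})$ be the subring generated by these classes. They generate the Picard group \cite{Lan1}, so this is the subring generated by all divisors. The following statement collects Theorem~\ref{generation} and Theorem~\ref{presentation}.

\begin{thm}\label{main}
Let $g\geq 2$ and $n\geq 3$, and suppose the base field has characteristic $0$ or greater than $2g+2$. Then
\[R(\cH_{g,n})=\frac{\Z[w,\theta,z_2,\dots,z_n]}{I},\]
where, in the notation \eqref{linear} and for distinct $i,j,l\in[n]$, the ideal $I$ is generated by
\begin{align*}
&\mathrm{(a)}\quad (4g+2)\bigl(2w-(g+1)\theta\bigr)\\
&\mathrm{(b)}\quad z_{ij}z_{il}\\
&\mathrm{(c)}\quad w_iz_{ij}\\
&\mathrm{(d)}\quad w_i(2w_i-\theta_i)\\
&\mathrm{(e)}\quad w^{g+1},\ \text{ included only when } n\geq 2g+3.
\end{align*}
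Moreover, $\CH(\cH_{g,n})=R(\cH_{g,n})$ for $n\leq 2g+6$.
\end{thm}

The additive structure is small enough to list. Put $m:=(g+1)(2g+1)$, and let $T$ be $\Z/4m$ for $g$ even and $\Z/2m\oplus\Z/2$ for $g$ odd.

\begin{thm}\label{additive}
Under the same hypotheses, the groups $R^d(\cH_{g,n})$ for $d\geq 2$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & d=2 & d\geq 3\\ \hline
n=3 & T\oplus(\Z/m)^2 & \Z/2\oplus(\Z/m)^3\\
n=4 & T\oplus(\Z/(g+1))^2 & \Z/2\oplus(\Z/(g+1))^3\\
5\leq n\leq 2g+2 & T & \Z/2\\
n\geq 2g+3 & T & \Z/2 \text{ if } d\leq g,\quad 0 \text{ if } d>g
\end{array}
\]
The class $z_{12}^2$ has order exactly $(4g+2)(g+1)$ for every $n\geq 3$. For $n\geq 2g+3$, we have $w^g\neq 0$ and $w^{g+1}=0$.
\end{thm}

Since $\cH_{2,n}=\M_{2,n}$, we obtain $\CH(\M_{2,n})$ for $n\leq 10$, the genus $2$ counterpart of Bishop's computation of $\CH(\M_{1,n})$ \cite{Bis}. For example, when $7\leq n\leq 10$ we have $\CH^2(\M_{2,n})=\Z/60$ and $\CH^d(\M_{2,n})=0$ for $d\geq 3$. For $n>2g+6$, we make no claim about classes outside of $R(\cH_{g,n})$.

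The main work is to show that no relations are missing. As in \cite{Vis,EF,Per,Lan2}, we view $\cH_{g,n}$ as the complement of a discriminant and use the localization exact sequence. The difficulty is that the strata of the discriminant parameterize curves of lower genus which still carry up to $n$ points, and the Chow groups of such spaces are not known. We get by with two pieces of information about them. In degree $2$, we only need a divisor class group, which we control by Grothendieck's theorem on factoriality of complete intersections. For the powers of $w$, we only need degrees of subvarieties of smooth intersections of quadrics, which we control by the Lefschetz hyperplane theorem.

\subsection*{Notation}
\begin{itemize}
\item We fix $g\geq 2$, and $n\geq 3$ unless stated otherwise. We write $[n]=\{1,\dots,n\}$ and $m=(g+1)(2g+1)$.
\item The base field $k$ has characteristic $0$ or greater than $2g+2$. This differs from the assumption in \cite{Lan2} only in excluding characteristic $2g+1$. The letter $K$ denotes an extension of $k$.
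\item Chow groups of quotient stacks are those of \cite{EG}, with integer coefficients.
\item $S_e$ is the space of binary forms of degree $e$, and $S_{-1}=0$. Given points $x_i\in\bP^1$, we let $v_i$ be a vector representing $x_i$ and $\ell_i$ a nonzero linear form vanishing at $v_i$.
\item A form is squarefree if it has distinct roots over the algebraic closure. By the assumption on $k$, every nonzero $f\in S_{2g+2}(K)$ factors over $K$ as $a^2f_1$ with $f_1$ squarefree.
\end{itemize}

\section{Envelopes and Square Roots of Binary Forms}
\subsection{Envelopes}
We will repeatedly use the following standard way of finding generators for Chow groups.

\begin{lemma}\label{envelope}
Let $\nu:X'\to X$ be a proper representable morphism of quotient stacks, and let $Z\subseteq X$ be closed. Suppose that every point $\Spec(K)\to X\setminus Z$ lifts to $X'$. Then $\CH(X')\oplus\CH(Z)\to\CH(X)$ is surjective.
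\end{lemma}
\begin{proof}
The hypothesis is stable under base change, so we can pass to the approximations of \cite{EG}. There, a subvariety not contained in $Z$ is the birational image of the closure of a lift of its generic point.
\end{proof}

\subsection{Square Roots}
A marked point on the curve $y^2=f$ is a point of $\bP^1$ together with a square root of the value of $f$ there. We need three facts about the resulting varieties.

\begin{lemma}\label{kummer}
Let $x_1,\dots,x_r\in\bP^1(K)$ be distinct, let $c_1,\dots,c_r\in K^\times$, and let $e\geq 1$. Then the scheme
\[\{(f,y)\in S_e\times\bA^r\mid y_i^2=c_if(v_i)\text{ for all }i\}\]
is geometrically integral.
\end{lemma}
\begin{proof}
The scheme is finite and flat over $S_e$. The linear functions $f\mapsto f(v_i)$ are pairwise nonproportional, so they are independent modulo squares in $\overline K(S_e)^\times$. Hence the fiber over $\overline K(S_e)$ is the spectrum of a field.
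\end{proof}

For an effective divisor $D\subseteq\bP^1_K$ and $e\geq 0$, define
\[E_{e,D}:=\{(f,y)\in S_{2e}\times H^0(D,\OO(e))\mid f|_D=y^2\}.\]

\begin{lemma}\label{jacobian}
The $\deg D$ equations defining $E_{e,D}$ have independent differentials at every point of $E_{e,D}$ where $f\neq 0$. If $x\in D(K)$, the same is true after adding the equation $y(x)=0$.
\end{lemma}
\begin{proof}
The differential is $(\dot f,\dot y)\mapsto \dot f|_D-2y\dot y$. The terms $y\dot y$ fill out the sections vanishing on the subscheme $D'\subseteq D$ cut out by $y$. Since $f|_D=y^2$, the nonzero form $f$ vanishes on $D'$. Thus $\deg D'\leq 2e$, and $S_{2e}\to H^0(D',\OO(2e))$ is surjective. This proves the first claim.

For the second, we must show that the differential remains surjective on the subspace $\dot y(x)=0$. Now $D'$ is cut out by the ideal $y\mathfrak m_x$. This ideal still contains $y^2$, because $y(x)=0$, so the same argument applies.
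\end{proof}

\begin{lemma}\label{factorial}
If $D$ is a sum of distinct $K$-points and $e\geq 2$, then $\CH^1(E_{e,D})=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{kummer}, $E_{e,D}$ is an integral complete intersection of dimension $2e+1\geq 5$. As $D$ is reduced, $f=0$ forces $y=0$, so Lemma~\ref{jacobian} shows that $E_{e,D}$ is smooth away from the origin. A local complete intersection ring which is factorial in codimension at most $3$ is factorial \cite[Expos\'e XI, Corollaire 3.14]{SGA2}. Therefore the local ring at the origin is factorial. The coordinate ring is positively graded, with $f$ in degree $2$ and $y$ in degree $1$, so it has the same class group as this local ring \cite[Corollary 10.3]{Fos}.
\end{proof}

\section{Divisor Classes and Relations}
\subsection{$\cB_n$}
By \cite{AV}, a family of smooth hyperelliptic curves over $S$ is given by a family $\pi:P\to S$ of smooth genus $0$ curves, a line bundle $\cL$ on $P$ of relative degree $g+1$, and a fiberwise squarefree section $f$ of $\cL^2$. The curve is $y^2=f$ in the total space of $\cL$. A marking is a pair $p_i=(x_i,y_i)$, where $x_i$ is a section of $\pi$ and $y_i$ is a section of $x_i^*\cL$ with $y_i^2=f(x_i)$.

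\begin{definition}
For $n\geq 1$, let $\cB_n$ be the stack of tuples $(P,\cL,x_1,\dots,x_n)$ such that no three of the sections $x_i$ meet. On $\cB_n$, set
\[w_i:=c_1(x_i^*\cL),\qquad \theta_i:=c_1(x_i^*T_\pi),\qquad z_{ij}:=[x_i=x_j].\]
\end{definition}

At most two distinct markings lie over a point of $P$, so there is a morphism $\cH_{g,n}\to\cB_n$. These classes pull back to the classes of the same names from the introduction. Indeed, $y_i$ cuts out the Weierstrass divisor, the dualizing sheaf of the curve is the pullback of $\cL\otimes T_\pi^\vee$, and the double cover is \'etale at a pair of distinct conjugate points.

\begin{lemma}\label{Bn}
The equations \eqref{linear} hold on $\cB_n$, and for $n\geq 3$ we have $\CH(\cB_n)=B[w]$, where
\[B:=\frac{\Z[\theta,z_2,\dots,z_n]}{(z_{ij}z_{il}\mid i,j,l\text{ distinct})}.\]
Moreover, $\CH^1(\cB_n)$ and $\CH^2(\cB_n)$ are torsion free.
\end{lemma}
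\begin{proof}
The stack $\cB_1$ classifies torsors under the product of $\Gm$ and the group of affine transformations of the line, so $\CH(\cB_1)=\Z[w,\theta]$. Let $\overline\cB_n\supseteq\cB_n$ be the stack in which the sections are arbitrary. It is the $(n-1)$-fold fiber power of the universal curve over $\cB_1$. This curve is a projective bundle on which $[x_1]$ has relative degree $1$ and $[x_1]^2=\theta[x_1]$. Thus
\[\CH(\overline\cB_n)=\frac{\Z[w,\theta,z_2,\dots,z_n]}{(z_j^2-\theta z_j)}.\]
A line bundle on $P$ is determined by its relative degree and its restriction to $x_1$, so
\[[x_j]=[x_1]+z_j-\theta,\quad c_1(T_\pi)=2[x_1]-\theta,\quad c_1(\cL)=w+(g+1)([x_1]-\theta).\]
Restricting to the other sections gives \eqref{linear}.

The locus $x_i=x_j=x_l$ has class $z_{ij}z_{il}$, and a forgetful map identifies it with $\overline\cB_{n-2}$. Every class on it is therefore restricted from $\overline\cB_n$, and removing it imposes exactly the relation $z_{ij}z_{il}=0$. Since $z_j^2-\theta z_j=z_jz_{jl}-z_jz_l$, we get the stated presentation.

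Put $u_j:=z_j^2$. After expanding, the relations of $B$ are equivalent to
\begin{equation}\label{relB}
z_jz_l=0,\qquad \theta z_j=u_j,\qquad \theta^2=u_j+u_l+u_r
\end{equation}
for distinct $j,l,r\geq 2$. So $B^2$ is free, with basis $\theta^2,u_2,u_3$ if $n=3$, basis $u_2,u_3,u_4$ if $n=4$, and basis $u_2$ if $n\geq 5$. The groups $B^0$ and $B^1$ are also free.
\end{proof}

\subsection{Relations}
We use the following results for one and two markings. The first is Landi's correction of a computation of Pernice \cite{Per}, rewritten using $\theta=w-\psi_1$.

\begin{thm}[{\cite[Theorems 0.3 and 0.4]{Lan2}}]\label{Hg1}
We have
\[\CH(\cH_{g,1})=\frac{\Z[w,\theta]}{\bigl((4g+2)(2w-(g+1)\theta),\ w(2w-\theta)\bigr)},\]
and $\CH(\cH_{g,2})$ is generated as a ring by $w$, $\theta$, and $z_2$.
\end{thm}

\begin{definition}
Let $A$ be the quotient of $\Z[w,\theta,z_2,\dots,z_n]$ by the relations (a)--(d) of Theorem~\ref{main}. By Lemma~\ref{Bn}, it is a quotient of $\CH(\cB_n)$.
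\end{definition}

The relations (a) and (d) hold on $\cH_{g,n}$ because they are pulled back from $\cH_{g,1}$. The relation (b) holds on $\cB_n$, and (c) holds because a Weierstrass point is not conjugate to any other point. Hence there is a surjection $A\to R(\cH_{g,n})$.

\begin{lemma}\label{ringA}
\mbox{}
\begin{enumerate}
\item The group $A^2$ is $T\oplus(\Z/m)^2$ if $n=3$, is $T\oplus(\Z/(g+1))^2$ if $n=4$, and is $T$ if $n\geq 5$. In each case, $z_2^2$ has order $2m$.
\item For $d\geq 3$, the group $A^d$ has order at most $2m^3$ if $n=3$, and at most $2(g+1)^3$ if $n=4$.
\item For $d\geq 3$ and $n\geq 5$, the ideal generated by the $z_{ij}$ is zero in degree $d$, the group $A^d$ is generated by $w^d$, and $2w^d=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Throughout, $j,l,r\geq 2$ are distinct. From \eqref{relB} we get $z_{jl}^2=\theta^2-u_j-u_l$, which equals $u_r$ when $n\geq 4$. Modulo \eqref{relB}, the relations (c) are equivalent to
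\[wz_j=0,\qquad w\theta=(g+1)z_{jl}^2.\]
The relation (d) for $i=1$ says $2w^2=w\theta$. Using $z_j(z_j-\theta)=0$, we find
\[w_j(2w_j-\theta_j)-w(2w-\theta)=(2g+1)\bigl(2w-(g+1)\theta\bigr)(z_j-\theta),\]
and modulo (b) and (c) the right side is $m(u_l-z_{jl}^2)$. Modulo these relations, the products of (a) with $z_j$, $z_{jl}$, and $w$ are $-2mu_j$, $-2mz_{jl}^2$, and $-2gmz_{jl}^2$, respectively.

Put $u:=z_{23}^2$. It follows that $A^2$ is generated by $w^2$, $u$, $u_2-u$, and $u_3-u$, subject only to
\[2w^2=(g+1)u,\qquad 2mu=0,\qquad N(u_2-u)=N(u_3-u)=0,\]
where $N=m$ if $n=3$, $N=g+1$ if $n=4$, and $N=1$ if $n\geq 5$. The first two relations present a group of order $4m$ in which $u$ has order $2m$. It is cyclic if $g+1$ is odd, and is $\Z/2m\oplus\Z/2$ otherwise. As $N$ divides $m$, this proves (1).

Now let $d\geq 3$. If $n=3$, the classes $z_2,z_3,z_{23}$ have pairwise products zero, $wz_2=wz_3=0$, and $wz_{23}=-(g+1)z_{23}^2$. So $A^d$ is generated by $z_2^d,z_3^d,z_{23}^d$, and $w^d$. Multiplying the equalities $mz_2^2=mz_3^2=mz_{23}^2$ by powers of $z_2,z_3,z_{23}$ shows that $m$ kills the first three generators. Also, $2w^d$ is a multiple of $z_{23}^d$.

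If $n\geq 4$, then $2w^2=w\theta=(g+1)u_j$ for every $j$. So $A^d$ is generated by the $z_j^d$ and $w^d$, and we have $2w^d=0$ and $(g+1)z_j^d=(g+1)z_j^{d-2}u_l=0$. This proves (2).

Finally, if $n\geq 5$, then $u_j=u$ for every $j$. Hence $z_ju=z_ju_l=0$, $\theta u=z_2^3=z_2u=0$, and $wu=0$. The ideal generated by the $z_{ij}$ is $(\theta,z_2,\dots,z_n)$, and its degree $2$ part is spanned by $u$. This proves (3).
\end{proof}

\section{$\cH_{g,n}^{\far}$}
Following \cite{Lan2}, let $\cH_{g,n}^{\far}\subseteq\cH_{g,n}$ be the open substack where the $x_i$ are distinct. Normalize $x_1=\infty$, $x_2=0$, $x_3=1$, so that $\M_{0,n}$ is open in the affine space with coordinates $x_4,\dots,x_n$. Take $v_1=(1,0)$ and $v_i=(x_i,1)$ for $i\geq 2$, and define
\[F:=\{(x,f,y)\in\M_{0,n}\times S_{2g+2}\times\bA^n\mid f\text{ is squarefree},\ f(v_i)=y_i^2\}.\]
This is a smooth variety of dimension $n+2g$. It is the $\Gm$-torsor over $\cH_{g,n}^{\far}$ of trivializations of $x_1^*\cL$, so
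\begin{equation}\label{torsor}
\CH(F)=\CH(\cH_{g,n}^{\far})/(w).
\end{equation}

For $n>2g+3$, the values $y_i$ satisfy quadratic equations. We change variables so that the conditions imposed by the markings become linear in the coefficients of the curve. The idea of using some of the markings to select such a model of the curve is taken from \cite{CL}.

\begin{prop}\label{far}
For $3\leq n\leq 2g+6$, we have $\CH(F)=\Z$.
\end{prop}
\begin{proof}
If $n\leq 2g+3$, evaluation $S_{2g+2}\to\bA^n$ is surjective. Then $F$ is open in an affine bundle over $\M_{0,n}\times\bA^n$, and we are done. Assume from now on that $n\geq 2g+4$.

Put $a:=\ell_1\cdots\ell_{g+2}$ and $J:=\{g+3,\dots,n\}$. Let $h\in S_{g+1}$ be the unique form with $h(v_i)=y_i$ for $i\leq g+2$. We can write $f=h^2+ac$ for a unique $c\in S_g$, and $y_j=h(v_j)+a(v_j)t_j$ for unique scalars $t_j$, $j\in J$. In the variables $(x,t,c,h)$, the remaining equations of $F$ read
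\[c(v_j)-2t_jh(v_j)=a(v_j)t_j^2\qquad (j\in J).\]
For fixed $(x,t)$, the left sides define a linear map $\Phi_{x,t}:S_g\oplus S_{g+1}\to\bA^J$. The open subset $F_0\subseteq F$ where this map is surjective is open in an affine bundle over an open subset of $\M_{0,n}\times\bA^J$. So the Chow groups of $F_0$ vanish in positive codimension.

Consider a $K$-point of $F\setminus F_0$. There is a nonzero vector $(\lambda_j)\in K^J$ such that $(\lambda_j)$ annihilates the values of $S_g$ and $(\lambda_jt_j)$ annihilates the values of $S_{g+1}$. By Lagrange interpolation, for $e<\#J$ the annihilator of the values of $S_e$ consists of the vectors
\[\left(\frac{\varphi(v_j)}{\prod_{l\in J\setminus\{j\}}(x_j-x_l)}\right)_{j\in J},\qquad \varphi\in S_{\#J-2-e}.\]
Thus there are forms $0\neq q\in S_{n-2g-4}$ and $b\in S_{n-2g-5}$ with $q(v_j)t_j=b(v_j)$ for $j\in J$. The form $p:=qh+ab\in S_{n-g-3}$ then satisfies
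\begin{equation}\label{pq}
p(v_i)=q(v_i)y_i\qquad\text{for all }i\in[n].
\end{equation}
So $p^2-fq^2$ vanishes at all $n$ points. It is nonzero, since $f$ is squarefree, and it has degree $2n-2g-6$. This forces $n\geq 2g+6$. In particular, $F=F_0$ for $n\leq 2g+5$.

It remains to treat $n=2g+6$. Let
\[\Sigma\subseteq F\times\bP(S_2\oplus S_{g+3})=F\times\bP^{g+6}\]
be the closed subscheme defined by \eqref{pq}. Its image in $F$ is closed and contains $F\setminus F_0$. Its fibers over $F$ are linear spaces, so every $K$-point of the image lifts to $\Sigma$. By Lemma~\ref{envelope} and the localization exact sequence, it suffices to show that $\CH(\Sigma)\to\CH(F)$ is zero.

We claim that the scheme $\Sigma$ is isomorphic to an open subscheme of $\bA^{n+g}$. At every point of $\Sigma$ we have $q\neq 0$, since otherwise $p$ would have too many roots. So on $\Sigma$ we can write
\[p^2-fq^2=\gamma\,\ell_1\cdots\ell_n\]
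with $\gamma$ a unit. Each $q(v_i)$ is also a unit: if it vanished at a point, so would $p(v_i)$, and $\ell_i^2$ would divide the left side there. Scale $(q,p)$ so that $q(v_1)=1$, and dehomogenize, taking $\ell_1=1$ and $\ell_i=\xi-x_i$ for $i\geq 2$. Then $q$ is a monic quadratic in $\xi$, and the right side is $\gamma\Pi$ with $\Pi:=\prod_{i\geq 2}(\xi-x_i)$. Both $f$ and the $y_i$ are determined by $(x,q,p,\gamma)$. Hence $\Sigma$ is open in the scheme of tuples $(x,q,p,\gamma)$, with $\gamma$ and the $q(x_i)$ invertible, such that
\[p^2\equiv\gamma\Pi\pmod{q^2}.\]
Write $p=p_0+qp_1+q^2p_2$ with $\deg p_0,\deg p_1\leq 1$ and $\deg p_2\leq g-1$. The congruence is equivalent to
\[p_0^2\equiv\gamma\Pi\pmod q\qquad\text{and}\qquad 2p_0p_1\equiv\frac{\gamma\Pi-p_0^2}{q}\pmod q.\]
The first condition makes $p_0$ invertible modulo $q$, so the second determines $p_1$. The first condition itself says that the linear polynomial $\gamma(\xi-x_n)$ is the remainder of $p_0^2/\prod_{2\leq i<n}(\xi-x_i)$ modulo $q$, so it determines $\gamma$ and $x_n$. What is left are the coordinates $x_4,\dots,x_{n-1}$ and the coefficients of $q$, $p_0$, and $p_2$, subject only to open conditions. There are $(n-4)+2+2+g=n+g$ of these, which proves the claim.

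Thus $\CH(\Sigma)$ is generated by $[\Sigma]$. Moreover, $\Sigma$ is the zero scheme of a section of $\OO(1)^{\oplus n}$ and has the expected dimension $(n+2g)+(g+6)-n=n+g$. Its class in $F\times\bP^{g+6}$ is therefore $c_1(\OO(1))^{2g+6}=0$.
\end{proof}

\begin{thm}\label{generation}
For $3\leq n\leq 2g+6$, we have $\CH(\cH_{g,n})=R(\cH_{g,n})$. Moreover, the kernel of $\CH(\cH_{g,n})\to\CH(\cH_{g,n}^{\far})$ is the ideal generated by the $z_{ij}$.
\end{thm}
\begin{proof}
We use the induction of \cite{Lan2}, starting from the case $n=2$ of Theorem~\ref{Hg1}. Forgetting the $j$-th marking identifies the divisor $x_i=x_j$ with an open substack of $\cH_{g,n-1}$. By induction, every class on this divisor is the restriction of an element of $R(\cH_{g,n})$. The projection formula and the localization exact sequence then show that the kernel of the restriction to $\cH_{g,n}^{\far}$ is $\sum z_{ij}R(\cH_{g,n})$. By \eqref{torsor} and Proposition~\ref{far}, the ring $\CH(\cH_{g,n}^{\far})$ is generated by $w$.
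\end{proof}

\begin{cor}\label{vanishing}
For all $n\geq 2g+3$, we have $w^{g+1}=0$ in $\CH(\cH_{g,n})$.
\end{cor}
\begin{proof}
By pulling back, it suffices to treat $n=2g+3$. Here $f$ is determined by the $y_i$, so $\cH_{g,n}^{\far}$ is open in $\M_{0,n}\times\bP^{2g+2}$, and $w$ is the hyperplane class. The points with $y_i=h(v_i)$ for some $h\in S_{g+1}$ form a family of linear subspaces of codimension $g+1$. As $\CH(\M_{0,n})=\Z$, this family has class $w^{g+1}$. It is disjoint from $\cH_{g,n}^{\far}$, because $f=h^2$ along it. By Theorem~\ref{generation}, $w^{g+1}$ lies in the ideal generated by the $z_{ij}$, which is zero in degree $g+1\geq 3$ by Lemma~\ref{ringA}(3).
\end{proof}

\section{The Discriminant}
In this section, we show that there are no further relations in degrees $1$ and $2$, for any $n\geq 3$. In order to speak of generic points and generic fibers, we replace $\cB_n$ by a smooth approximation as in \cite{EG}, chosen so that Chow groups are unchanged in codimension at most $n+2$, and we pull everything back to it without changing notation.

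\begin{definition}
Let $S\to\cB_n$ be smooth, and let $\cN$ be a line bundle of positive relative degree on the pullback of $P$ to $S$. Define $X(\cN)\to S$ to parameterize tuples $(f,y_1,\dots,y_n)$, where $f$ is a nonzero section of $\cN^2$ on a fiber, $y_i^2=f(x_i)$, and the points $(x_i,y_i)$ are distinct. For $S=\cB_n$, set $X:=X(\cL)$, and let $\Delta\subseteq X$ be the reduced locus where $f$ is not squarefree.
\end{definition}

Then $\cH_{g,n}=X\setminus\Delta$. The space $X(\cN)$ is open in a finite flat cover of the vector bundle $\pi_*\cN^2$, and this cover is \'etale wherever all of the $y_i$ are nonzero.

\subsection{A Cone Containing $X$}
Let $D:=x_1+\dots+x_n\subseteq P$, and consider the vector bundles
\[\cV:=\pi_*\cL^2,\qquad \cQ:=\pi_*(\cL^2|_D)\]
on $\cB_n$, of ranks $2g+3$ and $n$. Sections of $\cQ$ are the tuples $(c_i)\in\bigoplus x_i^*\cL^2$ such that $c_i-c_j$ vanishes where $x_i=x_j$. Let $\cY\subseteq\bigoplus x_i^*\cL$ be the subsheaf of tuples $(y_i)$ such that $y_i+y_j$ vanishes where $x_i=x_j$.

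At any point of $\cB_n$, the pairs $\{i,j\}$ with $x_i=x_j$ are disjoint. Choose an affine coordinate $\xi$ on $P$ and a trivialization of $\cL$ near such a pair. We can then write
\[y_i=\alpha,\qquad y_j=-\alpha-\beta(x_j-x_i)\]
with $\alpha,\beta$ arbitrary. So $\cY$ is a vector bundle of rank $n$, with $\alpha$ and $\beta$ among its fiber coordinates. Squaring each entry defines a morphism $\cY\to\cQ$, which in these coordinates sends $(\alpha,\beta)$ to $(\alpha+\beta(\xi-x_i))^2$ modulo $(\xi-x_i)(\xi-x_j)$.

\begin{definition}
Let $\iota:E\hookrightarrow\cV\oplus\cY$ be the zero scheme of the section $f|_D-y^2$ of $\cQ$. Let $E^\circ\subseteq E$ be the open subset $f\neq 0$, and let $N_{ij}\subseteq E^\circ$ be the subscheme defined by $x_i=x_j$ and $y_i=0$.
\end{definition}

The fibers of $E\to\cB_n$ are the schemes $E_{g+1,D}$ of Lemma~\ref{jacobian}.

\begin{lemma}\label{cone}
\mbox{}
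\begin{enumerate}
\item $E^\circ$ is smooth over $\cB_n$ of relative dimension $2g+3$. It is dense in $E$, and its complement has codimension $2g+3$.
\item $N_{ij}$ is smooth and irreducible of codimension $2$, with class $w_iz_{ij}$.
\item $E^\circ\setminus\bigcup N_{ij}\cong X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Smoothness follows from Lemma~\ref{jacobian}. The locus in $\cB_n$ where $D$ has exactly $r$ double points has codimension $r$, and over it the solutions of $y^2=0$ form a space of dimension $r$. So $E\setminus E^\circ$ has dimension $\dim\cB_n$. On the other hand, $E$ is cut out by $n$ equations, so each of its components has dimension at least $\dim\cB_n+2g+3$.

(2) By the second part of Lemma~\ref{jacobian}, $N_{ij}$ is smooth of relative dimension $2g+2$ over the smooth irreducible divisor $x_i=x_j$. Its generic fiber parameterizes $f=\ell_i^2f_1$ with $0\neq f_1\in S_{2g}$, an arbitrary $\beta$, and square roots of $f(v_l)$ for $l\neq i,j$. This is irreducible by Lemma~\ref{kummer}. The two equations of $N_{ij}$ are sections of line bundles with classes $z_{ij}$ and $w_i$.

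(3) Where $x_i=x_j$ on $E^\circ$, we have $y_i-y_j=2\alpha$. So the points $(x_i,y_i)$ are distinct exactly on the complement of the $N_{ij}$, and this complement maps to $X$. In the coordinates above, the two equations of $E$ belonging to the pair $\{i,j\}$ are
\[f(x_i)=\alpha^2,\qquad f[x_i,x_j]=\beta(y_i-y_j),\]
where $f[x_i,x_j]=(f(x_j)-f(x_i))/(x_j-x_i)$ is the divided difference, a regular function. On $X$, the function $y_i-y_j$ is invertible near the locus $x_i=x_j$. The inverse morphism is given by $\alpha=y_i$ and $\beta=f[x_i,x_j]/(y_i-y_j)$.
\end{proof}

\begin{prop}\label{kernelX}
In degrees at most $2$, the kernel of $\CH(\cB_n)\to\CH(X)$ is spanned by the classes $w_iz_{ij}$.
\end{prop}
\begin{proof}
By Lemma~\ref{cone}(1), $E$ has the expected codimension in $\cV\oplus\cY$. Hence, for $\eta\in\CH(\cB_n)$, we have
\[\iota_*(\eta\cap[E])=\eta\cdot c_n(\cQ)\in\CH(\cV\oplus\cY)=B[w].\]
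Filtering $\cQ$ by adding the sections to $D$ one at a time gives
\[c_n(\cQ)=\prod_{j=1}^n\Bigl(2w_j-\sum_{i<j}z_{ij}\Bigr).\]
As a polynomial in $w$ over $B$, this has leading coefficient $2^n$. It is therefore not a zero divisor in $B[w]\otimes\Q$, so $\eta\cap[E]=0$ implies that $\eta$ is torsion. By Lemma~\ref{Bn}, the map $\CH^d(\cB_n)\to\CH^d(E)=\CH^d(E^\circ)$ is injective for $d\leq 2$. The proposition now follows from Lemma~\ref{cone}(2,3) and the localization exact sequence.
\end{proof}

\subsection{Divisors on $\Delta$}
We find the divisors on $\Delta$ by parameterizing it and treating separately the loci over which the parameterization is not one to one. Such loci account for the correction to \cite{Per} made in \cite{Lan2}, and they play the same role for the genus $1$ discriminants in \cite[Sections 3 and 4]{New}.

Take the universal curve $P\to\cB_n$ as a new base. Over it there is an additional section $x_0$, and we let $\sigma$ be the canonical section of $\OO(x_0)$. Let $\widetilde\Delta\subseteq X(\cL(-x_0))$ be the open subset where $x_0=x_i=x_j$ does not occur for any distinct $i,j\in[n]$, and define
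\[\nu:\widetilde\Delta\to X,\qquad (x_0,f_1,(y_i'))\mapsto\bigl(\sigma^2f_1,(\sigma(x_i)y_i')\bigr).\]
This morphism is proper, because $\widetilde\Delta\to X\times_{\cB_n}P$ is finite. Indeed, over the closed subscheme where $\sigma^2$ divides $f$, the section $f_1$ is determined, and the $y_i'$ are subject only to the equations $(y_i')^2=f_1(x_i)$ and $\sigma(x_i)y_i'=y_i$. Note that $\dim\widetilde\Delta=\dim X-1$.

\begin{lemma}\label{classgroup}
$\widetilde\Delta$ is integral, and $\CH^1(\widetilde\Delta)$ is generated by the image of $\CH^1(\cB_n)$ and the class $[x_0=x_1]$.
\end{lemma}
\begin{proof}
These classes generate $\CH^1(P)$, so it suffices to show that $X':=X(\cL(-x_0))$ is integral and that $\CH^1(P)\to\CH^1(X')$ is surjective. The morphism $X'\to P$ is flat. In a fiber where $x_i=x_j$, distinctness of the markings forces the equation $y_j'=-y_i'$. After eliminating these variables, each fiber is a nonempty open subscheme of one of the schemes of Lemma~\ref{kummer}, so it is integral. Consequently $X'$ is integral, and every prime divisor of $X'$ that does not dominate $P$ is a pullback. The generic fiber is open in $E_{g,D}$ with $D$ reduced, so its class group vanishes by Lemma~\ref{factorial}.
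\end{proof}

\begin{prop}\label{imageDelta}
In degrees at most $2$, the image of $\CH(\Delta)\to\CH(X)$ is contained in the image of the ideal of $\CH(\cB_n)$ generated by \textup{(a)} and \textup{(d)}.
\end{prop}
\begin{proof}
For $r=1,2$, let $\cD_r\subseteq\cV$ be the locus of forms $a^2f_1$ with $\deg a=r$. It is closed and irreducible of codimension $r$. Let $\rho:X\to\cV$ be the projection, so that $\Delta=\rho^{-1}(\cD_1)$. Define
\[\Delta_2:=\rho^{-1}(\cD_2),\qquad M_i:=\rho^{-1}\bigl(\pi_*\cL^2(-2x_i)\bigr),\]
with their reduced structures. Thus $M_i$ is the locus where the $i$-th marking is a singular point of the curve $y^2=f$.

Since $\rho$ is flat and quasi-finite, every component of $\Delta$, $\Delta_2$, or $M_i$ dominates the corresponding locus in $\cV$ and has the same codimension. Applying Lemma~\ref{kummer} to the factor $f_1$, which has degree $2g$, $2g-2$, and $2g$ respectively, we see that all three are irreducible.

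We next determine their classes. The map $\rho$ is \'etale at the generic points of $\Delta$ and $\Delta_2$, so $[\Delta]=\rho^*[\cD_1]$ and $[\Delta_2]=\rho^*[\cD_2]$. The loci $\cD_r$ are already defined over $\cB_1$. Their classes are therefore elements of $\CH(\cB_1)=\Z[w,\theta]$ that vanish on $\cH_{g,1}$. By Theorem~\ref{Hg1}, they lie in the ideal generated by (a) and (d).

The divisor $y_i=0$ has class $w_i$. On it, the derivative $df(x_i)$ is a section of a line bundle of class $2w_i-\theta_i$, with zero set $M_i$. At the generic point of $M_i$ the other $y_j$ are nonzero, so $y_i$ and $df(x_i)$ are part of a system of \'etale coordinates on $X$. Hence $[M_i]=w_i(2w_i-\theta_i)$.

At a $K$-point of $\Delta$ outside of $\Delta_2\cup\bigcup M_i$, the form $f$ has a unique multiple root $x_0$. This root is defined over $K$ and differs from every $x_i$, so the point lifts to $\widetilde\Delta$ by setting $y_i'=y_i/\sigma(x_i)$. By Lemma~\ref{envelope}, the image of $\CH(\Delta)$ in $\CH^2(X)$ is generated by $[\Delta_2]$, the $[M_i]$, and $\nu_*\CH^1(\widetilde\Delta)$.

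Finally, we use the generators from Lemma~\ref{classgroup}. By the projection formula, a class $\eta\in\CH^1(\cB_n)$ pushes forward to a multiple of $\eta\cdot[\Delta]$. The cycle $\nu_*[x_0=x_1]$ is supported on $M_1$, so it is a multiple of $[M_1]$.
\end{proof}

\begin{thm}\label{lowdegree}
For every $n\geq 3$, the map $A^d\to\CH^d(\cH_{g,n})$ is injective for $d\leq 2$.
\end{thm}
\begin{proof}
Suppose $\eta\in\CH^d(\cB_n)$ vanishes on $\cH_{g,n}$. Its pullback to $X$ comes from $\Delta$. By Proposition~\ref{imageDelta}, after subtracting an element of the ideal generated by (a) and (d), we may assume that $\eta$ vanishes on $X$. Then $\eta$ is a combination of the relations (c), by Proposition~\ref{kernelX}.
\end{proof}

\begin{rmk}
The assumption $g\geq 2$ entered the argument twice: in Lemma~\ref{classgroup}, and in the irreducibility of $\Delta_2$. For binary quartics, $\Delta_2$ is the locus where $f=a^2$, and it breaks into components according to the signs in $y_i=\pm a(v_i)$.
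\end{rmk}

\section{The Chow Ring of $\cH_{g,n}$}
It remains to bound $R^d(\cH_{g,n})$ from below for $d\geq 3$. For this we may extend the base field, so in the next two propositions we take $k$ to be algebraically closed.

\subsection{The Case $n\leq 2g+2$}
In this range, we use the familiar method of restricting to automorphism groups. Recall that $\CH^d(B\mu_r)=\Z/r$ for $d\geq 1$, generated by the $d$-th power of the first Chern class of any faithful character.

\begin{prop}\label{automorphisms}
If $3\leq n\leq 2g+2$ and $d\geq 3$, then $A^d\to\CH^d(\cH_{g,n})$ is injective.
\end{prop}
\begin{proof}
A curve with $n$ marked Weierstrass points gives a morphism $B\mu_2\to\cH_{g,n}$. The involution acts trivially on $P$ and by $-1$ on $\cL$. So $w^d$ restricts to the generator of $\Z/2$, while every $z_{ij}$ restricts to zero. For $n\geq 5$, this finishes the proof, by Lemma~\ref{ringA}(3).

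Next, let $\zeta$ act by $(x,y)\mapsto(\zeta x,y)$. This gives an action of $\mu_{g+1}$ on $y^2=x^{2g+2}+1$ fixing the four points over $0$ and $\infty$, and an action of $\mu_{2g+1}$ on $y^2=x^{2g+1}+1$ fixing the three points over $0$ and $\infty$. Place the markings at fixed points. Then $z_{ij}$ restricts to zero if $x_i\neq x_j$. If $x_i=x_j$, it restricts to the class of the tangent line to $\bP^1$ at $x_i$, which is a faithful character.

For $n=3$, use both curves, with each of the three choices for the pair of markings over $0$. Since $g+1$ and $2g+1$ are coprime, we get a map $A^d\to(\Z/m)^3$ sending $z_{12}^d,z_{13}^d,z_{23}^d$ to a basis. For $n=4$, use the first curve, with each of the three ways of pairing the markings. We get a map $A^d\to(\Z/(g+1))^3$ sending $z_2^d,z_3^d,z_4^d$ to a basis.

Together with the restriction to $B\mu_2$, these give surjections from $A^d$ onto $\Z/2\oplus(\Z/m)^3$ and $\Z/2\oplus(\Z/(g+1))^3$, respectively, which factor through $\CH^d(\cH_{g,n})$. By Lemma~\ref{ringA}(2), they are isomorphisms.
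\end{proof}

\subsection{The Case $n\geq 2g+3$}
There are no longer any automorphisms, so we restrict instead to a fiber of $\cH_{g,n}^{\far}\to\M_{0,n}$.

\begin{prop}\label{nonvanishing}
If $n\geq 2g+3$, then $w^g\neq 0$ in $\CH(\cH_{g,n})$.
\end{prop}
\begin{proof}
Fix distinct points $x_1,\dots,x_n\in\bP^1(k)$. For $e\geq 0$ and $J\subseteq[n]$ with $\#J\geq 2e+1$, let
\[Y_{e,J}\subseteq\bP^{\#J-1}\]
be the scheme of points $[y_j]_{j\in J}$ such that $(y_j^2)$ is the vector of values of a form in $S_{2e}$. That form is unique. By Lemma~\ref{jacobian}, $Y_{e,J}$ is a smooth complete intersection of $\#J-2e-1$ quadrics, of dimension $2e$. By the Lefschetz hyperplane theorem, $H^{2i}_{\text{\'et}}(Y_{e,J},\Z_2(i))$ is generated by the $i$-th power of the hyperplane class for $i<e$. Consequently,
\begin{equation}\label{lefschetz}
2^{\#J-2e-1}\text{ divides the degree of every cycle of dimension}>e\text{ on }Y_{e,J}.
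\end{equation}

Let $Y:=Y_{g+1,[n]}$, with hyperplane class $H$, and let $U\subseteq Y$ be the locus where the form $f$ is squarefree. There is a morphism $U\to\cH_{g,n}$ under which $w$ pulls back to $H$. If $w^g=0$, then $H^g\cap[Y]$ is rationally equivalent to a combination of $(g+2)$-dimensional subvarieties $W\subseteq Y\setminus U$. Now $H^g\cap[Y]$ has degree $2^{n-2g-3}$. So it is enough to show that $2^{n-2g-2}$ divides the degree of every such $W$.

Over the function field of $W$, write $f=a^2f_1$ with $f_1$ squarefree of degree $2e$. Then $e\leq g$. Let $J:=\{i\mid a(v_i)\neq 0\}$, and write $a=a_1\prod_{i\notin J}\ell_i$, where $a_1$ has degree $s\leq g+1-e$. Since $a$ has at most $g+1-e$ roots, we have
\begin{equation}\label{count}
\#J-2e-1\geq n-g-e-2\geq n-2g-2\geq 1.
\end{equation}
Letting $a_1$ vary, define
\[\mu:\bP(S_s)\times Y_{e,J}\to Y\]
by $y_i=a(v_i)y_i'$ for $i\in J$ and $y_i=0$ for $i\notin J$. These coordinates never vanish simultaneously, since their squares are the values of a nonzero form of degree $2g+2$ at $n>2g+2$ points. So $\mu$ is a morphism, and $\mu^*H=H_1+H_2$ is the sum of the hyperplane classes of the two factors.

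By construction, the generic point of $W$ lifts along $\mu$. Thus $[W]=\mu_*[W']$ for a subvariety $W'$, and
\[\deg W=\sum_{i=0}^{s}\binom{g+2}{i}\deg\Bigl(H_2^{g+2-i}\cap\mathrm{pr}_{2*}\bigl(H_1^i\cap[W']\bigr)\Bigr).\]
The cycle $\mathrm{pr}_{2*}(H_1^i\cap[W'])$ on $Y_{e,J}$ has dimension $g+2-i\geq g+2-s>e$. By \eqref{lefschetz} and \eqref{count}, every term of the sum is divisible by $2^{n-2g-2}$.
\end{proof}

\subsection{The Presentation}
\begin{thm}\label{presentation}
For $n\geq 3$, we have
\[R(\cH_{g,n})=\begin{cases} A & n\leq 2g+2\\ A/(w^{g+1}) & n\geq 2g+3,\end{cases}\]
and the graded pieces of this ring are as stated in Theorem~\ref{additive}.
\end{thm}
\begin{proof}
The surjection $A\to R(\cH_{g,n})$ is an isomorphism in degrees at most $2$, by Theorem~\ref{lowdegree}. Lemma~\ref{ringA}(1) then gives $R^2(\cH_{g,n})$ and shows that $z_{12}^2$ has order $2m=(4g+2)(g+1)$.

Let $d\geq 3$. If $n\leq 2g+2$, the map is an isomorphism in degree $d$ by Proposition~\ref{automorphisms}, whose proof also identifies the groups. If $n\geq 2g+3$, then $A^d$ is generated by $w^d$ and killed by $2$, by Lemma~\ref{ringA}(3). The image of $w^d$ is nonzero for $d\leq g$ by Proposition~\ref{nonvanishing}, and zero for $d>g$ by Corollary~\ref{vanishing}.
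\end{proof}

Together with Theorem~\ref{generation}, this proves Theorem~\ref{main} and Theorem~\ref{additive}.

\end{document}
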